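\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sm}{\setminus}

\title{Clique immersions of optimal order in graphs without dense pockets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when minimum degree $d$ forces an immersion of $K_{d+1}$, the largest clique that a $d$-regular graph can immerse. For all sufficiently large $d$, we prove the following.
\begin{itemize}
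\item Every graph with minimum degree at least $d$ contains a strong $K_{d+1}$-immersion, unless it has a vertex set of volume $O_\eps(d^2)$ whose edge boundary is at most $\eps$ times its volume.
\item In particular, it contains one if all its subgraphs on $O_\eps(d)$ vertices have average degree less than $(1-\eps)d$.
\item Every $(n,d,\lambda)$-graph with $d\le(1-\eta)n$ and $\lambda\le c(\eta)d$ contains a strong $K_{d+1}$-immersion. When $n/d$ is large, any constant spectral gap suffices.
\end{itemize}

These results answer a question of Dvo\v{r}\'ak and Yepremyan, with no error term, for every graph that has no small, dense and nearly isolated part. Asymptotic answers were known for graphs without a fixed bipartite subgraph (Liu, Wang and Yang) and for spectral expanders (Wang, Yang, Yang and Yang). We also show that the asymptotic independence-number form of the Lescure--Meyniel conjecture for $K_t$ reduces to graphs on $O(t)$ vertices.
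\end{abstract}

\section{Introduction}

An \emph{$H$-immersion} in a graph $G$ consists of distinct \emph{branch vertices} $\phi(v)$, $v\in V(H)$, and pairwise edge-disjoint paths joining $\phi(u)$ to $\phi(v)$, one for each $uv\in E(H)$. It is \emph{strong} if no branch vertex is an internal vertex of one of these paths. Requiring the paths to be internally vertex-disjoint gives an $H$-subdivision. Hadwiger and Haj\'os asked whether chromatic number $t$ forces $K_t$ as a minor and as a subdivision, respectively. The corresponding statement for immersions is due to Lescure and Meyniel and, without the word ``strong'', to Abu-Khzam and Langston.

\begin{conjecture}[\cite{AL,LM}]\label{conj}
If $\chi(G)\ge t$, then $G$ contains a strong $K_t$-immersion.
\end{conjecture}

The weak form holds for $t\le7$ \cite{DKMO}. For graphs with independence number two, the weak form was recently proved by Dahlke \cite{Da} and the strong form by Deng and Wu \cite{DW}.

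\subsection{Minimum degree and clique immersions}

Conjecture \ref{conj} would follow if minimum degree $d$ always forced a strong $K_{d+1}$-immersion. Examples of Seymour, extended in \cite{DDFMMS}, show that it does not. For instance, the complete multipartite graph $K_{3,\dots,3}$ with at least four parts is regular of degree $d=n-3$ and has no $K_{d+1}$-immersion. Dvo\v{r}\'ak and Yepremyan asked whether one more unit of degree is enough.

\begin{question}[\cite{DY}]\label{ques}
Does $\delta(G)\ge t$ force a $K_t$-immersion in $G$?
\end{question}

DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide \cite{DDFMMS} showed that minimum degree $200t$ suffices. This was lowered to $11t+7$ in \cite{DY}, and to $7t+7$ by Gauthier, Le and Wollan \cite{GLW}. Liu, Wang and Yang \cite{LWY} found a $K_{(1-o(1))d}$-immersion in every graph of average degree $d$ that excludes a fixed bipartite subgraph, and asked for a better error term. Wang, Yang, Yang and Yang \cite{WYYY} found a $K_{(1-o(1))d}$-immersion in every $(n,d,\lambda)$-graph with $\lambda=o(d)$. Here an \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for $i\ge2$.

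\subsection{Immersions of optimal order}

Seymour's examples are small and dense. Our main result says that every graph of minimum degree $d$ with no strong $K_{d+1}$-immersion has a small dense part which is almost disconnected from the rest. For $S\subseteq V(G)$, let $\vol(S)=\sum_{v\in S}\deg(v)$, and let $b(S)$ be the number of edges with exactly one end in $S$.

\begin{definition}\rm
An \emph{$(\eps,x)$-pocket} of $G$ is a non-empty set $S\subseteq V(G)$ with $\vol(S)\le x$ and $b(S)\le\eps\vol(S)$.
\end{definition}

\begin{theorem}\label{main}
For every $0<\eps\le1/2$ there are $C$ and $d_0$ such that the following holds for all integers $d\ge d_0$. Every graph $G$ with $\delta(G)\ge d$ contains a strong $K_{d+1}$-immersion or an $(\eps,Cd^2)$-pocket.
\end{theorem}

Nothing is assumed about the order, maximum degree or connectivity of $G$. The clique cannot be larger, since $G$ may be $d$-regular. The second outcome cannot be omitted, by the examples above. The order $d^2$ is the smallest possible, since every pocket has at least $d/2$ vertices. For comparison, Liu \cite{Liu} proved that in graphs with no edge-cut of order three, the obvious degree condition for an $H$-immersion is sufficient up to a decomposition whose parameters depend on $H$. Theorem \ref{main} also loses nothing in the degree, and works at the scale of the number of edges of the clique.

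\begin{corollary}\label{local}
Let $\eps,C,d$ be as in Theorem \ref{main}, and let $\delta(G)\ge d$. If every subgraph of $G$ on at most $Cd$ vertices has average degree less than $(1-\eps)d$, then $G$ contains a strong $K_{d+1}$-immersion. In particular, for an absolute constant $c>0$ and all large $d$, the conclusion holds if $G$ is $K_{s,s}$-free for some $s\le c\log d$.
\end{corollary}

Thus, under a minimum degree condition, the error term in \cite{LWY} disappears. The same is true of the error term in \cite{WYYY}.

\begin{theorem}\label{spectral}
For every $0<\eta<1$ there are $C,c>0$ such that, for all sufficiently large $d$, a $d$-regular graph $G$ on $n$ vertices contains a strong $K_{d+1}$-immersion in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $n\ge Cd$ and $\lambda_2\le(1-\eta)d$;
\item $d\le(1-\eta)n$ and $G$ is an $(n,d,\lambda)$-graph with $\lambda\le cd$.
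\end{enumerate}
\end{theorem}

Some upper bound on $d$ is needed in (ii), as $K_{3,\dots,3}$ is an $(n,n-3,3)$-graph.

Conjecture \ref{conj} predicts that $\alpha(G)\ge|G|/(t-1)$ if $G$ has no strong $K_t$-immersion. Our last result shows that asymptotically it is enough to prove this for graphs on $O(t)$ vertices. It is in the spirit of the reduction of Delcourt and Postle \cite{DP} for minors. It concerns independent sets rather than colourings, but loses no constant factor.

\begin{corollary}\label{ratio}
For every $0<\eps<1$ there is $C$ such that the following holds for all large $t$ and all $q\ge t$. Suppose that $G$ has no strong $K_t$-immersion, and that $\alpha(H)\ge|H|/q$ for every subgraph $H$ on at most $Ct$ vertices. Then $\alpha(G)\ge(1-\eps)|G|/q$.
\end{corollary}

We do not prove Conjecture \ref{conj}, and we do not answer Question \ref{ques} for general graphs with pockets.

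Section \ref{prelim} collects notation and tools. Theorem \ref{main} is proved in Section \ref{secmain}, Theorem \ref{spectral} in Section \ref{secspec}, and the two corollaries in Section \ref{seccor}.

\section{Preliminary}\label{prelim}

\subsection{Notation}

All graphs are finite and simple. Degrees, volumes and boundaries are always taken in $G$. For disjoint $X,Y\subseteq V(G)$, let $e(X,Y)$ be the number of edges between them. We use the standard inequalities
\begin{equation}\label{submod}
b(X)+b(Y)\ge b(X\cap Y)+b(X\cup Y),\qquad b(X)+b(Y)\ge b(X\sm Y)+b(Y\sm X).
\end{equation}
Suppose $\delta(G)\ge d$. A vertex set $S$ is \emph{big} if $|S|\ge d/4$. Since $G$ is simple,
\begin{equation}\label{simple}
b(S)\ge|S|(d-|S|)\ \text{ for all }S,\qquad b(S)\ge\tfrac34\vol(S)\ \text{ if $S$ is not big.}
\end{equation}
By \cite{DY}, minimum degree $11t+7$ forces a strong $K_t$-immersion. This gives the following.

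\begin{lemma}\label{density}
If $d\ge18$ and $G$ has no strong $K_{d+1}$-immersion, then every $S\subseteq V(G)$ spans at most $12d|S|$ edges.
\end{lemma}

\subsection{Probabilistic tools}

If $X$ is a sum of independent random variables with values in $[0,c]$ and $\mathbb EX\le\mu$, then Chernoff's bound gives, for all $\tau>0$,
\begin{equation}\label{chernoff}
\Prob[X\ge\tau]\le(\mathrm e\mu/\tau)^{\tau/c}.
\end{equation}
The next lemma is a standard consequence of the Lov\'asz local lemma (see \cite{AS}).

\begin{lemma}\label{lll}
Let $W_1,\dots,W_N$ be independent random subsets of a finite set. Suppose that $\sum_{j\ne i}\Prob[W_i\cap W_j\ne\emptyset]\le1/8$ for every $i$. Then with positive probability they are pairwise disjoint.
\end{lemma}

\begin{proof}
Take one bad event $A=\{W_i=w,\ W_j=w'\}$ for each $i<j$ and each pair of intersecting sets $w,w'$, and put $x_A=2\Prob[A]$. The event $A$ is mutually independent of the events involving neither $i$ nor $j$. The remaining events $A'$ have total probability at most $1/4$, so $x_A\prod_{A'}(1-x_{A'})\ge x_A/2=\Prob[A]$. The general local lemma now applies.
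\end{proof}

We also need a special case of a theorem of Ehard, Glock and Joos.

\begin{lemma}[\cite{EGJ}]\label{nibble}
Let $\zeta=1/900$ and let $\Delta$ be sufficiently large. Let $\mathcal H$ be a $3$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$ and at most $\exp(\Delta^{\zeta^2})$ edges. Let $\Omega$ be a set of at most $\exp(\Delta^{\zeta^2})$ functions $\omega:E(\mathcal H)\to[0,\infty)$, each satisfying $\omega(E(\mathcal H))\ge\Delta^{3/2}\max_e\omega(e)$. Then $\mathcal H$ has a matching $\mathcal M$ with $\omega(\mathcal M)=(1\pm\Delta^{-\zeta})\omega(E(\mathcal H))/\Delta$ for all $\omega\in\Omega$.
\end{lemma}

\subsection{\texorpdfstring{$(n,d,\lambda)$}{(n,d,lambda)}-graphs}

\begin{lemma}[see \cite{AS}]\label{mixing}
Let $G$ be $d$-regular on $n$ vertices. Then $b(S)\ge(d-\lambda_2)|S|(n-|S|)/n$ for all $S\subseteq V(G)$. If $G$ is an $(n,d,\lambda)$-graph, then for all $X,Y\subseteq V(G)$ the number of adjacent pairs in $X\times Y$ is $d|X||Y|/n\pm\lambda\sqrt{|X||Y|}$.
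\end{lemma}

\section{Immersions in graphs without pockets}\label{secmain}

We choose the branch vertices at random inside an expanding set $U$, and connect their neighbours by random walks. A branch vertex of degree $d$ has no edge to spare. So each of its edges that leaves $U$ must be led back into $U$, through a part of the graph about which we know little. To make this possible, we find $U$ inside a set $R$ with the following properties.

\begin{lemma}[Pendant set]\label{pendant}
Let $\delta(G)\ge d$ and $0<\theta\le d^2/8$. There is a big set $R$ with $b(R)<\theta$ such that:
\begin{enumerate}[label={\rm(\textbf{A\arabic*})}]
\item\label{A1} $b(S)\ge b(R)$ for every big $S\subseteq R$;
\item\label{A2} $R$ does not contain two disjoint big sets $S,S'$ with $b(S),b(S')<\theta$;
\item\label{A3} $e(O_1,O_2)\ge\min\{e(O_1,R),e(O_2,R)\}$ for every partition $V(G)\sm R=O_1\cup O_2$.
\end{enumerate}
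\end{lemma}

A non-empty set $U\subseteq V(G)$ is \emph{$(\eps,d)$-expanding} if
\begin{enumerate}[label={\rm(\textbf{B\arabic*})}]
\item\label{B1} every $u\in U$ has at least $\deg(u)/3$ neighbours in $U$;
\item\label{B2} every $S\subseteq U$ with $\vol(S)\le\vol(U)/2$ satisfies
\[e(S,U\sm S)\ge\frac{\eps}{200}\Big(1+\frac{\vol(S)}{d^2}\Big)^{-1/10}\vol(S).\]
\end{enumerate}

\begin{lemma}[Expanding set]\label{expander}
Let $0<\eps\le1/2$ and $C\ge1$. Suppose that $\delta(G)\ge d$ and $G$ has no $(\eps,Cd^2)$-pocket. Then every big set $R$ with $b(R)<\eps d^2/4$ contains an $(\eps,d)$-expanding set $U$ such that $m:=\vol(U)/d^2>C$ and $b(U)\le m^{-1/10}\vol(U)$.
\end{lemma}

In the third lemma, $K(x,y)$ measures how much random walks from $x$ and $y$ interfere.

\begin{lemma}[Linking]\label{linking}
For every $0<\eps\le1/2$ there are $B\ge1$ and $m_0$ such that the following holds. Let $\delta(G)\ge d$, and let $U$ be $(\eps,d)$-expanding with $\vol(U)=md^2$, where $m\ge m_0$. Then there is a function $K:U\times U\to[0,\infty)$ with the following properties.
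\begin{enumerate}[label={\rm(\textbf{C\arabic*})}]
\item\label{C1} $K(x,y)\le B/d^2$ for $x\ne y$, and $K(x,x)\le B/d^2+B/\deg(x)$.
\item\label{C2} $\sum_{y\in U}\deg(y)K(x,y)\le3\sqrt m$ for all $x\in U$.
\item\label{C3} Let $T\subseteq U$, and let $x_1,y_1,\dots,x_N,y_N$ be a list of vertices of $U\sm T$ in which each vertex $y$ occurs $s(y)$ times. Suppose that every $x\in U\sm T$ satisfies
\[\sum_{a\in T}\deg(a)K(x,a)\le\frac1{10}\qquad\text{and}\qquad\sum_{y\in U}s(y)K(x,y)\le\frac1{40}.\]
Then $G[U\sm T]$ contains pairwise edge-disjoint $(x_i,y_i)$-paths, $i\in[N]$, where the path is trivial if $x_i=y_i$.
\end{enumerate}
\end{lemma}

The combination of network flows, random walks and the local lemma for routing in expanders goes back to Broder, Frieze and Upfal \cite{BFU1,BFU2}; see \cite{BHHS,DN} for recent work on that problem. We first deduce the theorem, and then prove the lemmas in Subsections \ref{subpend}--\ref{subwalk}.

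\begin{proof}[Proof of Theorem \ref{main}]
Take $B,m_0$ from Lemma \ref{linking}, and put
\[\beta=\frac1{1000B},\qquad\eta=\frac{\beta\eps}{16},\qquad\theta=\frac{\eps d^2}4.\]
Let $C\ge m_0$ and $d_0$ be sufficiently large in terms of $\eps$. Suppose for a contradiction that $G$ has neither of the two outcomes. Take $R$ from Lemma \ref{pendant}, then $U\subseteq R$ and $m>C$ from Lemma \ref{expander}, and then $K$ from Lemma \ref{linking}. Write $O=V(G)\sm R$ and $Y=V(G)\sm U$.

\medskip\noindent\emph{Step 1: choosing the branch vertices.}
By Lemma \ref{density}, $\vol(U)\le24d|U|+b(U)$. As $b(U)\le\vol(U)/4$, we get $\vol(U)\le32d|U|$. In particular $|U|\ge md/32$, so $U$ is big. Let $A$ be the set of $a\in U$ with $\deg(a)\le100d$ and $e(a,Y)\le\eta d$. At most $0.32|U|$ vertices fail the first condition, and at most $32m^{-1/10}|U|/\eta$ fail the second. Hence $|A|\ge|U|/2\ge md/64$. For distinct $x\in U$ and $a\in A$, put
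\[w(x,a)=\deg(a)K(x,a)+\sum_{y\in N(a)\cap U}K(x,y).\]

\begin{claim}
There is $T\subseteq A$ with $|T|=d+1$ such that:
\begin{enumerate}[label={\rm(\textbf{D\arabic*})}]
\item\label{D1} $e(T,O)\le\beta b(R)$;
\item\label{D2} $e(z,T)\le\beta\deg(z)$ for every $z\in Y$;
\item\label{D3} $\sum_{a\in T\sm\{x\}}w(x,a)\le1/80$ for every $x\in U$.
\end{enumerate}
\end{claim}

\begin{proof}
These properties pass to subsets, so it suffices to find such a set of size more than $d$. Put each vertex of $A$ in $T$ independently with probability $p=2d/|A|\le128/m$. By Chebyshev's inequality, $\Prob[|T|\le d]\le2/d$. By Markov's inequality, \ref{D1} fails with probability at most $p/\beta$.

By \eqref{chernoff}, \ref{D2} fails for a given $z$ with probability at most $(\mathrm ep/\beta)^{\beta\deg(z)}\le m^{-\beta d/2}$. At most $md^2$ vertices $z$ have a neighbour in $U$.

By \ref{C1}, $w(x,a)\le201B/d$. By \ref{C2}, the sum in \ref{D3} has mean at most $6p\sqrt m\le768/\sqrt m$. So, by \eqref{chernoff}, \ref{D3} fails for a given $x$ with probability at most
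\[\big(m^{-1/4}\big)^{d/(80\cdot201B)}\le m^{-d/(10^5B)}.\]
The total probability of failure is at most
\[\frac2d+\frac{128}{\beta m}+md^2\Big(m^{-\beta d/2}+m^{-d/(10^5B)}\Big),\]
which is less than $1$ for all $m>C$ and $d\ge d_0$.
\end{proof}

\noindent\emph{Step 2: leading edges back into $U$.}
Since $T\subseteq A$,
\begin{equation}\label{few}
e(T,Y)\le2\eta d^2=\beta\theta/2.
\end{equation}

\begin{claim}\label{cutclaim}
Every $Z\subseteq Y$ satisfies
\[D(Z):=e(Z,Y\sm Z)+5\beta\,e(Z,U\sm T)-e(Z,T)\ge0.\]
\end{claim}

\begin{proof}
Let $O_1=O\cap Z$ and $O_2=O\sm Z$. Removing $O_1$ from $Z$ increases $D$ by at most $e(O_1,R)-e(O_1,O_2)$. Adding $O_2$ to $Z$ increases $D$ by at most $e(O_2,R)-e(O_1,O_2)$. By \ref{A3}, we may therefore assume that $Z\cap O=\emptyset$ or $O\subseteq Z$.

We have $D(Z)\ge5\beta b(Z)-(1+5\beta)e(Z,T)$, so it is enough to prove $e(Z,T)\le4\beta b(Z)$. If $b(Z)\ge\theta/2$, this follows from \eqref{few}. Assume that $b(Z)<\theta/2$, and let $Z_0=Z\cap R$. The set $R\sm Z_0$ contains $U$, so it is big.

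Suppose first that $Z=Z_0$. If $Z$ were big, \ref{A1} would give $b(R\sm Z)\le b(R)+b(Z)\le2b(Z)<\theta$, contrary to \ref{A2}. So $Z$ is not big, and \ref{D2} and \eqref{simple} give $e(Z,T)\le\beta\vol(Z)\le\frac43\beta b(Z)$.

Now suppose that $Z=Z_0\cup O$. Then $b(R\sm Z_0)=b(Z)$, so $b(R)\le b(Z)$ by \ref{A1}. It follows that $b(Z_0)\le b(R)+b(R\sm Z_0)\le2b(Z)<\theta$. By \ref{A2}, $Z_0$ is not big, so $\vol(Z_0)\le\frac83b(Z)$. Finally, \ref{D1} and \ref{D2} give $e(Z,T)\le\beta b(R)+\beta\vol(Z_0)\le4\beta b(Z)$.
\end{proof}

Consider the network in which each $z\in Y$ supplies $e(z,T)$ units, each edge of $G[Y]$ has capacity $1$, each edge from $Y$ to $U\sm T$ has capacity $5\beta$, and the vertices of $U\sm T$ are sinks. By Claim \ref{cutclaim} and the max-flow min-cut theorem, the whole supply can be routed. A sink $y$ receives at most $5\beta\deg(y)$ units.

Now raise all edge capacities to $1$, and allow each sink $y$ to receive at most $\lceil5\beta\deg(y)\rceil\le6\beta\deg(y)$ units. The flow is still feasible and all data are integers, so there is an integral feasible flow. Decomposing it, we extend the edges between $T$ and $Y$ to pairwise edge-disjoint paths from $T$ to $U\sm T$ with all internal vertices in $Y$. If $s'(y)$ of these paths end at $y$, then
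\begin{equation}\label{returns}
s'(y)\le6\beta\deg(y)\qquad\text{and}\qquad\sum_ys'(y)\le2\eta d^2.
\end{equation}
Call these paths, and also the single edges between $T$ and $U\sm T$, \emph{stems}. The stems are pairwise edge-disjoint, and use no edge of $G[T]$ or $G[U\sm T]$.

\medskip\noindent\emph{Step 3: connecting the stems.}
Each $a\in T$ starts at least $d-|N(a)\cap T|$ stems, and this is the number of its non-neighbours in $T\sm\{a\}$. So we can assign to each non-adjacent pair $a,a'\in T$ a stem at $a$ and a stem at $a'$, using no stem twice. Let $(x_i,y_i)$, $i\in[N]$, be the resulting pairs of ends in $U\sm T$. A vertex $y$ occurs $s(y)\le|N(y)\cap T|+s'(y)$ times among them.

For $x\in U\sm T$, property \ref{D3} gives $\sum_{a\in T}\deg(a)K(x,a)\le1/80$. Together with \ref{C1} and \eqref{returns}, it also gives
\[\sum_ys(y)K(x,y)\le\frac1{80}+2\eta B+6\beta B\le\frac1{40}.\]
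By \ref{C3}, the pairs $(x_i,y_i)$ are joined by edge-disjoint paths in $G[U\sm T]$. Each of these, together with its two stems, contains a path between the corresponding vertices of $T$ with no internal vertex in $T$. Adding the edges of $G[T]$, we obtain a strong $K_{d+1}$-immersion, a contradiction.
\end{proof}

\subsection{Finding a pendant set}\label{subpend}

The proof uses the uncrossing argument of Gomory and Hu \cite{GH}, with sets in place of vertices.

\begin{proof}[Proof of Lemma \ref{pendant}]
A \emph{cell} is a big set $S$ with $b(S)<\theta$. The set $V(G)$ is a cell. By \eqref{simple}, every cell has more than $3d/4$ vertices. Choose pairwise disjoint cells $R_1,\dots,R_k$ with $k$ maximum and, subject to this, with $\sum_ib(R_i)$ minimum. Every $R_i$ then satisfies \ref{A1} and \ref{A2}. If $k=1$, then $b(R_1)=0$ and \ref{A3} is trivial. So let $k\ge2$.

Call a set \emph{clean} if it contains or is disjoint from each $R_i$. By \eqref{submod} and \ref{A1}, for all $S$ and $i$,
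\begin{equation}\label{clean}
\begin{aligned}
b(S\cup R_i)&\le b(S)&&\text{if $R_i\cap S$ is big,}\\
b(S\sm R_i)&\le b(S)&&\text{if $R_i\sm S$ is big.}
\end{aligned}
\end{equation}
At least one of these cases applies for each $i$. Hence any set can be made clean without increasing its boundary.

For $i\ne j$, an \emph{$(i,j)$-cut} is a clean set that contains $R_i$ and avoids $R_j$, with minimum boundary among such sets. Its complement is a $(j,i)$-cut. Choose $i,j$ and an $(i,j)$-cut $S$ so that $S$ contains as few of $R_1,\dots,R_k$ as possible.

We claim that $S$ contains only $R_i$. Suppose it also contains $R_l$. Let $S'$ be an $(i,l)$-cut or an $(l,i)$-cut, chosen to avoid $R_j$. The set $S\cup S'$ is clean, contains $R_i$ and avoids $R_j$, so $b(S\cup S')\ge b(S)$. By \eqref{submod}, $b(S\cap S')\le b(S')$. Thus $S\cap S'$ is an $(i,l)$-cut or an $(l,i)$-cut containing fewer of the chosen cells than $S$, a contradiction.

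It follows that $b(S)\ge b(R_i)$, since otherwise $S$ is a cell and could replace $R_i$. Put $R=R_i$, and let $O_1\cup O_2$ be a partition of $V(G)\sm R$. By symmetry, assume that $R_j\cap O_2$ is big. Using \eqref{clean}, we turn $R\cup O_1$ into a clean set that contains $R_i$ and avoids $R_j$, without increasing its boundary. Therefore
\[b(R)-e(O_1,R)+e(O_1,O_2)=b(R\cup O_1)\ge b(S)\ge b(R),\]
which proves \ref{A3}.
\end{proof}

\subsection{Finding an expanding set}

This is a variant of the extraction of sublinear expanders by Koml\'os and Szemer\'edi \cite{KS}. As in boundary-linked expander decompositions \cite{GRST}, the edges leaving the set count towards its volume.

\begin{proof}[Proof of Lemma \ref{expander}]
Let $\gamma(x)=\frac\eps2(1+x/d^2)^{-1/10}$, a decreasing function. Since $R$ is big, $b(R)<\eps d^2/4\le\eps\vol(R)$. As $R$ is not a pocket, $\vol(R)>d^2$, and hence $\gamma(\vol(R))\vol(R)\ge\eps d^2/4>b(R)$. So there is a minimal non-empty $U\subseteq R$ with $b(U)\le\gamma(\vol(U))\vol(U)$. Put $M=\vol(U)=md^2$. Then $b(U)\le m^{-1/10}M$, and $m>C$ because $U$ is not a pocket.

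Let $S$ be a non-empty proper subset of $U$, of volume $x$. By minimality, $b(S)>\gamma(x)x$ and $b(U\sm S)>\gamma(M)(M-x)$. Thus
\[2e(S,U\sm S)=b(S)+b(U\sm S)-b(U)\ge b(S)-\gamma(M)x.\]
If $S$ is a single vertex, then $b(S)=x$, and \ref{B1} follows from $\gamma(M)\le1/4$.

Now let $x\le M/2$. If $x\le d^2$, then $b(S)>\eps x$, so $e(S,U\sm S)\ge\eps x/4$. If $x>d^2$, then $\gamma(M)\le\gamma(2x)\le(2/3)^{1/10}\gamma(x)\le\frac{29}{30}\gamma(x)$, so $e(S,U\sm S)\ge\gamma(x)x/60$. In both cases \ref{B2} holds.
\end{proof}

\subsection{Connecting vertices by random walks}\label{subwalk}

\begin{proof}[Proof of Lemma \ref{linking}]
Implicit constants in this proof depend only on $\eps$. Let $M=md^2$. For functions on $U$, write
\[\langle f,g\rangle=\sum_{u\in U}\deg(u)f(u)g(u),\qquad\|f\|^2=\langle f,f\rangle,\qquad\|f\|_1=\langle|f|,1\rangle,\qquad\bar f=\frac{\langle f,1\rangle}M.\]
Consider the random walk on $U$ that moves from $u$ to each neighbour in $U$ with probability $1/(2\deg(u))$, and otherwise stays at $u$. By \ref{B1}, the holding probability $h_u$ lies in $[1/2,5/6]$. The transition matrix $P$ is self-adjoint with spectrum in $[0,1]$, and
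\[\mathcal E(g):=\langle g,g-Pg\rangle=\frac12\sum_{uv\in E(G[U])}(g(u)-g(v))^2.\]
The first claim follows Nash's method; compare \cite{GMT}.

\begin{claim}\label{nash}
If $0\le f\le d^{-2}$ and $\|f\|_1\le1$, then $\|P^kf-\bar f\|^2=O(d^{-2}(k+1)^{-5})$ for all $k\ge0$.
\end{claim}

\begin{proof}
Put $g=P^kf-\bar f$, $I=\|g\|^2$ and $z_k=d^2I$. Then $\bar g=0$, $\|g\|_1\le2$ and $z_k\le d^2\|f\|^2\le1$. We may assume $I>0$.

Let $\mu$ be a median of $g$ with respect to volume. Then $\|g-\mu\|^2\ge I$ and $\|g-\mu\|_1\le\|g\|_1\le2$. The positive or the negative part of $g-\mu$, call it $g_1$, has $\|g_1\|^2\ge I/2$. Let $g_2=\max\{g_1-I/16,0\}$. Then
\[\|g_2\|^2\ge\|g_1\|^2-\tfrac I8\|g_1\|_1\ge\tfrac I4,\]
and the support of $g_2$ has volume at most $\min\{M/2,32/I\}$. By \ref{B2}, each subset $S$ of this support has $e(S,U\sm S)\ge\varphi\vol(S)$, where $\varphi=\frac\eps{200}(z_k/33)^{1/10}$. Integrating over the level sets of $g_2^2$ and applying Cauchy--Schwarz, we get
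\[\varphi\|g_2\|^2\le\sum_{uv\in E(G[U])}|g_2(u)^2-g_2(v)^2|\le2\,\mathcal E(g_2)^{1/2}\|g_2\|.\]
Hence $\mathcal E(g)\ge\mathcal E(g_2)\ge\varphi^2I/16=cz_k^{1/5}I$, where $c=c(\eps)\in(0,1)$.

Since $\|Pg\|^2\le\langle g,Pg\rangle=I-\mathcal E(g)$, we have $z_{k+1}\le z_k(1-cz_k^{1/5})$. Thus $z_{k+1}=0$ or $z_{k+1}^{-1/5}\ge z_k^{-1/5}+c/5$. By induction, $z_k\le(1+ck/5)^{-5}$.
\end{proof}

Let $p_k(x,y)=P^k(x,y)/\deg(y)$, which is symmetric in $x$ and $y$. Define
\[L=\lceil m^{1/4}\rceil,\qquad K(x,y)=\sum_{k=0}^{2L}(k+1)p_k(x,y).\]
Then $\sum_y\deg(y)K(x,y)=(2L+1)(L+1)\le3\sqrt m$, which is \ref{C2}.

For $x\in U$, let $f_x(u)=p_1(x,u)$ if $u\ne x$, and $f_x(x)=0$. Then $0\le f_x\le d^{-2}$ and $\|f_x\|_1=1-h_x$. Conditioning on the time of the first move gives
\begin{equation}\label{first}
p_k(x,y)=\frac{h_x^k\,\mathbf 1_{x=y}}{\deg(x)}+\sum_{j=0}^{k-1}h_x^j\,(P^{k-1-j}f_x)(y).
\end{equation}
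Applying the same identity from $y$ gives
\begin{equation}\label{last}
(P^kf_x)(y)=\langle p_k(y,\cdot),f_x\rangle=h_y^kf_x(y)+\sum_{j=0}^{k-1}h_y^j\,\langle P^{k-1-j}f_y,f_x\rangle.
\end{equation}
By Claim \ref{nash},
\[\langle P^kf_y,f_x\rangle=M\bar f_x\bar f_y+\big\langle P^{\lceil k/2\rceil}f_y-\bar f_y,\;P^{\lfloor k/2\rfloor}f_x-\bar f_x\big\rangle=O\Big(\frac1M+\frac1{d^2(k+1)^5}\Big).\]
Convolution with the sequence $(5/6)^j$ preserves a bound of this form. So \eqref{last} and then \eqref{first} yield
\[p_k(x,y)\le\frac{(5/6)^k\,\mathbf 1_{x=y}}{\deg(x)}+O\Big(\frac1M+\frac1{d^2(k+1)^5}\Big).\]
Multiply by $k+1$ and sum over $k\le2L$. As $L^2/M\le d^{-2}$, we obtain \ref{C1}.

It remains to prove \ref{C3}. We have $\sum_{j<L}h_x^j\bar f_x=(1-h_x^L)/M$ and $\|\cdot\|_1\le\sqrt M\|\cdot\|$. So \eqref{first} and Claim \ref{nash} give
\[\|p_L(x,\cdot)-1/M\|_1\le2(5/6)^L+O(\sqrt m\,L^{-5/2})\le1/10\]
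when $m_0$ is large. Thus the end distributions of any two $L$-step walks have total variation distance at most $1/10$. For each $i$, couple $L$-step walks from $x_i$ and $y_i$ so that they end at the same vertex with probability at least $9/10$. An $L$-step walk from $x\in U\sm T$ visits $T$ with probability at most $\sum_{a\in T}\deg(a)K(x,a)\le1/10$. So with probability at least $1/2$, the two walks end together and both avoid $T$.

Let $W_i$ be the set of edges that they traverse, conditioned on this event, and sample $W_1,\dots,W_N$ independently. Each $W_i$ contains an $(x_i,y_i)$-path in $G[U\sm T]$.

Put $\Gamma_x=\sum_{k<L}p_k(x,\cdot)$. An unconditioned walk from $x$ traverses an edge $uv$ with probability at most $(\Gamma_x(u)+\Gamma_x(v))/2$. Therefore
\[\Prob[uv\in W_i]\le\Gamma_{x_i}(u)+\Gamma_{x_i}(v)+\Gamma_{y_i}(u)+\Gamma_{y_i}(v).\]
As all holding probabilities are at least $1/2$,
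\[\sum_{uv\in E(G[U])}(\Gamma_x(u)+\Gamma_x(v))(\Gamma_y(u)+\Gamma_y(v))\le2\langle\Gamma_x,P\Gamma_y\rangle=2\sum_{k,l<L}p_{k+l+1}(x,y)\le2K(x,y).\]
Consequently, for each $i$,
\[\sum_{j\ne i}\Prob[W_i\cap W_j\ne\emptyset]\le2\sum_ys(y)\big(K(x_i,y)+K(y_i,y)\big)\le\frac1{10}.\]
By Lemma \ref{lll}, the sets $W_i$ are pairwise disjoint with positive probability.
\end{proof}

\section{Immersions in \texorpdfstring{$(n,d,\lambda)$}{(n,d,lambda)}-graphs}\label{secspec}

The sparse case follows from Theorem \ref{main}. In the dense case we follow \cite{WYYY} in joining most pairs by paths of length two, using a hypergraph matching. We then pair up all the remaining edges at the branch vertices.

\begin{proof}[Proof of Theorem \ref{spectral}]
(i) Let $C'$ be given by Theorem \ref{main} for $\eps=\eta/2$, and put $C=4C'$. If $0<\vol(S)\le C'd^2$, then $|S|\le n/4$, so $b(S)\ge\frac34\eta\vol(S)$ by Lemma \ref{mixing}. Hence $G$ has no $(\eta/2,C'd^2)$-pocket, and Theorem \ref{main} applies.

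(ii) Taking $c\le1-\eta$, we may assume by (i) that $p:=d/n\in[1/C,1-\eta]$. Choose constants
\[1/d,\ c\ll\gamma\ll\kappa\ll\eta,\ 1/C.\]
Applying the adjacency matrix to $\mathbf 1_{N(u)}-p\mathbf 1$ shows that, for every vertex $u$,
\[\sum_v\big(|N(u)\cap N(v)|-p^2n\big)^2\le\lambda^2d\le c^2n^3.\]
Call a pair $uv$ \emph{typical} if $|N(u)\cap N(v)|=p^2n\pm\gamma n$. Each vertex lies in at most $c^2n/\gamma^2\le\gamma n$ pairs that are not typical. By concentration of the hypergeometric distribution, there is a set $T$ of $d+1$ vertices such that $|X\cap T|=p|X|\pm\gamma n$ for every $X$ of the form $N(u)$ or $N(u)\cap N(v)$. Put $Y=V(G)\sm T$.

Let $F$ consist of the non-edges inside $T$ and the edges between $T$ and $Y$. Define a hypergraph $\mathcal H$ on the typical pairs in $F$, whose edges are all triples of its vertices of the form $\{aa',ax,a'x\}$ with $a,a'\in T$ and $x\in Y$. Its codegrees are at most $1$. Up to an error of $2\gamma n$, the degree of $aa'$ is $|N(a)\cap N(a')\cap Y|$, and the degree of $ax$ is $|(N(x)\sm N[a])\cap T|$. So all degrees are $p^2(1-p)n\pm6\gamma n$.

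For $v\in V(G)$, let $F_v$ be the set of vertices of $\mathcal H$ that contain $v$. Apply Lemma \ref{nibble} with $\Delta=p^2(1-p)n+6\gamma n$ and the functions $e\mapsto|e\cap F_v|$, for all $v$ with $|F_v|\ge\gamma n$. We obtain a matching such that every vertex of $G$ lies in at most $\sqrt\gamma\,n$ uncovered pairs of $F$, typical or not. For each triple $\{aa',ax,a'x\}$ in the matching, join $a$ to $a'$ by the path $axa'$.

Since $G$ is $d$-regular and $|T|=d+1$, each $a\in T$ has as many non-neighbours in $T\sm\{a\}$ as neighbours in $Y$. The matching covers equally many pairs of the two kinds at $a$. We can therefore assign uncovered edges $ax$ and $a'y$ to each uncovered non-edge $aa'$, using no edge twice. This gives pairs $(x_i,y_i)$ of vertices of $Y$, in which each vertex occurs at most $\sqrt\gamma\,n$ times. It remains to join these pairs by edge-disjoint paths in $G[Y]$.

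Every vertex has at least $p(1-p)n/2$ neighbours in $Y$. By Lemma \ref{mixing}, there are at least $\kappa n^2$ walks $x_iuvy_i$ in $G[Y]$. Independently for each $i$, choose one uniformly at random and let $W_i$ be its edge set. A fixed edge $f$ is the middle edge with probability at most $2/(\kappa n^2)$. It is the first edge only if it contains $x_i$, and then with probability at most $1/(\kappa n)$. The same holds for the last edge and $y_i$. Hence $\sum_i\Prob[f\in W_i]\le4\sqrt\gamma/\kappa$. As $|W_i|\le3$,
\[\sum_{j\ne i}\Prob[W_i\cap W_j\ne\emptyset]\le12\sqrt\gamma/\kappa\le1/8.\]
Lemma \ref{lll} gives the required paths. Together with the edges of $G[T]$, we have a strong $K_{d+1}$-immersion with branch set $T$.
\end{proof}

\section{Locally sparse graphs and independent sets}\label{seccor}

\begin{proof}[Proof of Corollary \ref{local}]
An $(\eps,Cd^2)$-pocket $S$ has $|S|\le Cd$, and $G[S]$ has average degree $(\vol(S)-b(S))/|S|\ge(1-\eps)d$. So the first statement follows from Theorem \ref{main}.

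For the second, take $\eps=1/2$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, a $K_{s,s}$-free graph on at most $Cd$ vertices has average degree at most $2(Cd)^{1-1/s}+s\le2C\mathrm e^{-1/c}d+s$. This is less than $d/2$ if $c$ is small and $d$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
Take $C$ from Theorem \ref{main} for $\eps'=\eps^2/200$, and let $d=t-1$. The hypotheses pass to induced subgraphs. By induction on $|G|$, it therefore suffices to find a non-empty independent set $I$ whose closed neighbourhood satisfies $|N[I]|\le q|I|/(1-\eps)$.

If some vertex has degree less than $d$, let $I$ consist of that vertex. Otherwise $G$ has an $(\eps',Cd^2)$-pocket $S$, and $|S|\le Ct$. By Lemma \ref{density}, $\vol(S)\le48d|S|$, so $b(S)\le\eps^2d|S|/4$. Hence at least $(1-\eps/2)|S|$ vertices of $S$ have at most $\eps d/2$ neighbours outside $S$. Among these there is an independent set $I$ with $|I|\ge(1-\eps/2)|S|/q$. Then
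\[|N[I]|\le|S|+\frac{\eps d}2|I|\le\Big(\frac1{1-\eps/2}+\frac\eps2\Big)q|I|\le\frac{q|I|}{1-\eps}.\qedhere\]
\end{proof}

\noindent\textbf{Remark.} A $t$-critical graph has minimum degree at least $t-1$. So for large $t$, every critical counterexample to Conjecture \ref{conj} has an $(\eps,Ct^2)$-pocket. The proof above does not give the analogue of Corollary \ref{ratio} for the chromatic number. A few vertices of a pocket may have many neighbours outside it, so a colouring of the rest of the graph need not extend.

\end{document}
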